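\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{question}{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ct}{ct}

\title[Rankin--Cohen operators at singular parameters]
{Differential symmetry breaking operators at singular parameters.\\
Rankin--Cohen operators for symmetric pairs of arbitrary rank}
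\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a symmetric pair $(G,G')$ of holomorphic type, the symmetry breaking operators from a line bundle to a bundle of the generic branching law are unique up to scalars when the parameter is generic. Kobayashi and Pevzner studied singular parameters in split rank one, and found multiplicity two for tensor products.

We determine the dimension and a basis of the space of these operators for all complex parameters and in arbitrary split rank. The result covers every irreducible pair except three pairs built from $E_{7(-25)}$, for which it is partial. If $G$ is simple, the multiplicity is always one. For a tensor product it is the number of maximal elements of an explicit finite set, and on a domain of rank $r$ its largest value is $r+1$ or $\lceil r/2\rceil+1$.

The proof converts the differential equations of the F-method into a question about ideals generated by rectangular $K$-types.
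\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How many covariant differential operators can there be between two given bundles? The model case is the tensor product of two representations of $SL(2,\R)$ on holomorphic functions, of weights $\lambda_1$ and $\lambda_2$. For generic weights, an intertwining operator to the weight $\lambda_1+\lambda_2+2k$ is a multiple of the Rankin--Cohen bracket
\begin{equation}\label{eqn:RC}
(f_1,f_2)\mapsto\sum_{j=0}^k(-1)^j\binom kj
\frac{f_1^{(k-j)}f_2^{(j)}}{(\lambda_1)_{k-j}(\lambda_2)_j}.
\end{equation}
Kobayashi and Pevzner \cite{KP2} showed that at certain integral weights the space of such operators has dimension two. They also treated the six families of symmetric pairs of holomorphic type and split rank one. In three of them the operators are normal derivatives. In the other three they expressed the operators by Jacobi or Gegenbauer polynomials, and found the dimension for every parameter. The aim of this article is to remove the hypothesis on the split rank.

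\medskip\noindent
\textbf{The bundles of the branching law.}
Let $(G,G')$ be an irreducible symmetric pair of holomorphic type, and $Y=G'/K'\subset X=G/K$ the associated Hermitian symmetric spaces. Either $G$ is simple, or $(G,G')=(G_0\times G_0,G_0)$ with $G_0$ simple (the \emph{tensor product case}). The homogeneous line bundles $\mathcal L_\lambda\to X$ are indexed by $\lambda\in\C$, respectively by $\lambda=(\lambda_1,\lambda_2)\in\C^2$.

Split the tangent space of $X$ at the base point as $V=V'\oplus V''$, with $V'$ tangent and $V''$ normal to $Y$. The symmetric algebras have multiplicity-free decompositions
\[
S:=S(V)=\bigoplus_\n P_\n,\qquad S'':=S(V'')=\bigoplus_\m P''_\m
\]
under $K$ and $K'$, respectively. The indices are \emph{diagrams}: a diagram consists of one Young diagram for each simple summand of $V$ (or $V''$), whose number of rows is at most the rank of that summand. Let $\mathcal W^\m_\lambda\to Y$ be the bundle with fiber $(P''_\m)^\vee\otimes\C_\lambda$. These are the bundles which occur in the branching law for large $\lambda$ \cite{K08}. We set
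\[
H(\lambda,\m):=\Hom_{G'}\bigl(\mathcal O(X,\mathcal L_\lambda),\mathcal O(Y,\mathcal W_\lambda^\m)\bigr).
\]

\begin{question}\label{q}
Find the dimension and a basis of $H(\lambda,\m)$ for all $\lambda$ and $\m$.
\end{question}

\noindent
\textbf{Existing results.}
For large $\lambda$ the dimension is one \cite{K08}. Besides \cite{KP2}, the following works bear on Question \ref{q}.
\begin{itemize}
\item[-] A generator depending meromorphically on $\lambda$ was given by Peng and Zhang \cite{PZ} for tensor products, and by Nakahama \cite{N1} for all pairs. Closed formul\ae\ for special $\m$ appear in \cite{BCK,IKO,N2}.
\item[-] The closest work is \cite{N3}. There Nakahama computes the poles of this family for all $\m$, and in his Section 8 he extends the higher multiplicity phenomenon of \cite{KP2} to tensor products of higher rank. The introductions of \cite{N2,N3} point out that uniqueness is not known a priori outside the unitary range.
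\item[-] For conformal groups, singular parameters are analyzed in \cite{KOSS} for Juhl's operators, and by Clerc \cite{Cl} for trilinear forms on line bundles.
\item[-] Holographic operators and normal derivatives are the subject of the recent papers \cite{N4,OV}.
\end{itemize}
The operators below are Laurent coefficients of the known meromorphic family (Remark \ref{rem:Laurent}), and we do not claim their existence as new. What is new, to our knowledge, is that there are no others, and the exact count that follows.

\medskip\noindent
\textbf{Multiplicity one for simple groups.}
We call $\m$ \emph{exceptional} if the pair is locally one of
\begin{equation}\label{eqn:E7}
\begin{gathered}
(E_{7(-25)},\,E_{6(-14)}\times U(1)),\qquad (E_{7(-25)},\,SU(2,6)),\\
(E_{7(-25)}\times E_{7(-25)},\,E_{7(-25)}),
\end{gathered}
\end{equation}
every Young diagram in $\m$ has the largest permitted number of rows, and, for the third pair, $\m$ is not of the form $(k,k,k)$. For all other pairs no diagram is exceptional.

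\begin{thmintro}\label{thm:A}
Suppose that $G$ is simple and $\m$ is not exceptional. Then $\dim H(\lambda,\m)=1$ for every $\lambda\in\C$.
\end{thmintro}

\noindent
\textbf{A basis for all parameters.}
Consider a simple summand of $V$, of rank $r$ and root multiplicity $d$, and let $\lambda$ be its parameter. For the box $\beta$ in row $i$ and column $j$ of its Young diagram, put
\[
\lambda(\beta):=\lambda+j-1-\tfrac d2(i-1).
\]
We say that $\beta$ is \emph{singular} if $\lambda(\beta)=0$. The \emph{level} of a Young diagram is the number of the last row in which it has a singular box, or $0$ if it has none. Thus $\lev(\n)$ is an integer if $G$ is simple, and a pair of integers in the tensor product case. Pairs are ordered componentwise.

Let $(\lambda)^\natural_\n$ be the product of $\lambda(\beta)$ over the non-singular boxes of $\n$, and $\pi_\n:S\to P_\n$ the projection. We regard $S$ as the algebra of differential operators with constant coefficients on the bounded domain $X\subset V$, and set
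\begin{gather}
\Sigma(\lambda,\m):=\{\lev(\n):\pi_\n(P''_\m)\ne0\},\notag\\
\langle D_af,h\rangle:=\sum_{\lev(\n)=a}\frac{1}{(\lambda)^\natural_\n}\,
\bigl((\pi_\n h)(\partial)f\bigr)\Big|_Y
\qquad(f\in\mathcal O(X),\ h\in P''_\m).\label{eqn:Da}
\end{gather}

\begin{thmintro}\label{thm:B}
For every $\lambda$ and $\m$, the operators $D_a$, where $a$ runs over the maximal elements of $\Sigma(\lambda,\m)$, are linearly independent elements of $H(\lambda,\m)$. If $\m$ is not exceptional, they form a basis.
\end{thmintro}

\noindent
\textbf{Higher multiplicities for tensor products.}
Let $r,d$ be the constants of $G_0$. We write $\m=(m_1,\dots,m_r)$, put $m_i=0$ for $i>r$, and set
\[
b(\lambda,a):=1-\lambda+\tfrac d2(a-1),\qquad
A(\lambda):=\{0\}\cup\{1\le a\le r: b(\lambda,a)\in\N_+\}.
\]

\begin{thmintro}\label{thm:C}
Suppose that $(G,G')=(G_0\times G_0,G_0)$ and $\m$ is not exceptional.
\begin{enumerate}
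\item The dimension of $H(\lambda,\m)$ is the number of maximal elements in the set of all $(a_1,a_2)\in A(\lambda_1)\times A(\lambda_2)$ such that
\begin{equation}\label{eqn:cond}
\begin{gathered}
m_{a_1}\ge b_1,\qquad m_{a_2}\ge b_2,\\
m_i+m_{a_1+a_2+1-i}\ge b_1+b_2\quad(1\le i\le\min(a_1,a_2)).
\end{gathered}
\end{equation}
Here $b_j=b(\lambda_j,a_j)$, and the condition $m_{a_j}\ge b_j$ is omitted if $a_j=0$. These maximal elements are the indices of the basis in Theorem \ref{thm:B}.
\item As $\lambda$ and $\m$ vary, the largest value of this dimension is $r+1$ if $d$ is even, and $\lceil r/2\rceil+1$ if $d$ is odd.
\end{enumerate}
\end{thmintro}

Two questions remain open. For exceptional $\m$ we obtain only the lower bound in Theorem \ref{thm:B}. For target bundles other than the $\mathcal W^\m_\lambda$ we reduce the problem to commutative algebra (Proposition \ref{prop:Sol}), but do not solve it.

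We start from the F-method of \cite{KP1}. Instead of reducing its equations to an ordinary differential equation, we observe in Section \ref{sec:F} that they decouple according to the level. Each piece is governed by an ideal $I\subset S$ generated by a rectangular $K$-type. The main point, Theorem \ref{thm:key}, is that $(I\cap V'S)/V'I$ does not contain $P''_\m$. We prove it for matrix domains in Section \ref{sec:matrix} and for the other domains in Section \ref{sec:Lie}. Theorem \ref{thm:C} is deduced in Section \ref{sec:mult}. The Appendix contains what we need about rectangular representations of general linear groups.

\medskip
Notation: $\N$ and $\N_+$ are the sets of non-negative and of positive integers.

\section{Geometric setting: pairs of holomorphic type}\label{sec:setting}

In this section we fix conventions and state three known results.

\subsection{$K$-types}
We take $G$ simply connected and $G'$ connected, and write $\tau$ for the involution. The complexified Lie algebra decomposes as $\mathfrak g=\mathfrak n_-+\mathfrak k+\mathfrak n_+$. We put $V=\mathfrak n_-$, $V'=V^\tau$ and $V''=V^{-\tau}$. The conjugation $v\mapsto\bar v$ maps $V$ onto $\mathfrak n_+$ and $V'$ onto $\mathfrak n_+'$. Both $V$ and $V''$ are positive Hermitian Jordan triple systems. The constant $d$ equals $1,2,4,n-2,6,8$ for $Sp(r,\R)$, $SU(p,q)$, $SO^*(2n)$, $SO(2,n)$, $E_{6(-14)}$, $E_{7(-25)}$, respectively; in rank one we take $d=2$. As in \cite{KP2}, $\mathcal L_\lambda$ is the canonical bundle when $\lambda$ is the genus.

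The boxes of one Young diagram are ordered componentwise, and boxes of different Young diagrams are incomparable. When we write $\n+\beta$ or $\n-\beta$, the result is understood to be a diagram.

\begin{fact}[{\cite{FK}, \cite[Theorem 3.5]{Up}}]\label{fact:Pieri}
The $K$-modules $P_\n$ are irreducible and pairwise inequivalent. The ideal generated by $P_\alpha$ is $I_\alpha=\bigoplus_{\n\supset\alpha}P_\n$. In particular $V\cdot P_\n=\bigoplus_\beta P_{\n+\beta}$. The same holds for $K'$, $V''$ and the $P''_\m$.
\end{fact}

We call the $K'$-types $P''_\m$ \emph{normal}. The $P''_\m$-isotypic component of a $K'$-module $M$ is denoted by $M^\m$.

We equip $S$ with the Fischer inner product, for which the adjoint of multiplication by $v\in V$ is a derivation $\partial_v$. The orthogonal projection
\[
\rho:S\to S''
\]
is the algebra homomorphism with kernel $V'S$.

\subsection{Generalized Verma modules}
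We identify $U(\mathfrak g)\otimes_{U(\mathfrak k+\mathfrak n_+)}\C_{-\lambda}$ with $S$, so that $V$ acts by multiplication. The twist of the $K$-action by $\C_{-\lambda}$ will be omitted.

\begin{fact}[\cite{FK}]\label{fact:FK}
Up to a non-zero constant factor, $\mathfrak n_+$ acts on $S$ by
\begin{equation}\label{eqn:FK}
\bar v\cdot p=\sum_\beta\lambda(\beta)\,\pi_{\n-\beta}(\partial_vp)\qquad(v\in V,\ p\in P_\n).
\end{equation}
\end{fact}

This is a restatement of the Faraut--Kor\'anyi norm formula. That formula says that, for large $\lambda$, the invariant Hermitian form on $P_\n$ is $(\lambda)_\n:=\prod_{\beta\in\n}\lambda(\beta)$ times the Fischer product. Taking the adjoint of multiplication by $v$ gives \eqref{eqn:FK}, and both sides of \eqref{eqn:FK} are polynomial in $\lambda$.

The localness and duality theorems of Kobayashi and Pevzner take the following form.

\begin{fact}[{\cite{KP1}, \cite[Theorems 2.1 and 3.1]{KP2}}]\label{fact:KP}
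Let $W$ be a finite-dimensional $K'$-module, and $\mathcal W$ the bundle with fiber $W^\vee\otimes\C_\lambda$. The formula $\langle Df,h\rangle=(\psi(h)(\partial)f)|_Y$ defines a bijection
\[
\Hom_{K'}(W,S^{\mathfrak n_+'})\xrightarrow{\ \sim\ }
\Hom_{G'}\bigl(\mathcal O(X,\mathcal L_\lambda),\mathcal O(Y,\mathcal W)\bigr),\qquad\psi\mapsto D.
\]
\end{fact}

\section{F-method at singular parameters}\label{sec:F}

In this section we describe $S^{\mathfrak n_+'}$ by means of ideals, and derive Theorems \ref{thm:A} and \ref{thm:B} from a statement in which $\lambda$ no longer appears.

\subsection{Decoupling by the level}
For a simple summand of $V$, the singular boxes are the boxes $(a,b(\lambda,a))$ with $a\in A(\lambda)\setminus\{0\}$. They form a chain, because $d>0$. Hence a Young diagram has level at least $a$ if and only if it contains the rectangle with $a$ rows and $b(\lambda,a)$ columns.

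For $a\in A(\lambda)$, or $a\in A(\lambda_1)\times A(\lambda_2)$ in the tensor product case, we put
\[
S_a:=\bigoplus_{\lev(\n)=a}P_\n,\qquad
S_{\ge a}:=\bigoplus_{a'\ge a}S_{a'},\qquad
S_{>a}:=\bigoplus_{a'>a}S_{a'},
\]
and write $\pi_a$ for the projection onto $S_a$. A diagram is called \emph{rectangular} if each of its Young diagrams is a rectangle, possibly empty. By Fact \ref{fact:Pieri}, $S_{\ge a}=I_\alpha$ for a rectangular diagram $\alpha$. Let $\Gamma$ be the automorphism of the $K$-module $S$ which acts on $P_\n$ by $1/(\lambda)_\n^\natural$.

\begin{prop}\label{prop:Sol}
Let $\Sol_a$ be the orthogonal complement of $S_{>a}+V'S_{\ge a}$ in $S_{\ge a}$. Then
\[
S^{\mathfrak n_+'}=\bigoplus_a\Gamma\Sol_a\ \simeq\ \bigoplus_a S_{\ge a}/(S_{>a}+V'S_{\ge a}).
\]
\end{prop}

\begin{proof}
Removing a box from $\n$ changes the level exactly when that box is singular. For a non-singular box $\beta$ we have $\lambda(\beta)/(\lambda)^\natural_\n=1/(\lambda)^\natural_{\n-\beta}$. Therefore \eqref{eqn:FK} gives
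\[
\bar v\cdot\Gamma p=\Gamma\pi_a\partial_vp\qquad(p\in S_a).
\]
In particular $\mathfrak n_+$ preserves each $S_a$. Since $\partial_vp$ has no component in $S_{>a}$, the vector $\pi_a\partial_vp$ vanishes if and only if $\partial_vp\perp S_{\ge a}$, that is, $p\perp vS_{\ge a}$. Letting $v$ run over $V'$, we obtain the proposition.
\end{proof}

\subsection{Ideals generated by rectangular $K$-types}
For a $K$-stable ideal $I$, the quotient $N:=I/V'I$ is a $K'$-equivariant $S''$-module. The map $\rho$ induces an $S''$-linear map $\rho:N\to S''$ with kernel $(I\cap V'S)/V'I$.

\begin{thm}\label{thm:key}
Let $\alpha$ be rectangular, $I=I_\alpha$ and $N=I/V'I$. Suppose that $\m$ is not exceptional.
\begin{enumerate}
\item The map $\rho$ is injective on $N^\m$.
\item In the tensor product case, let the $j$-th rectangle of $\alpha$ have $a_j$ rows and $b_j$ columns. Then $P''_\m\subset\rho(I)$ if and only if \eqref{eqn:cond} holds.
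\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}, assuming Theorem \ref{thm:key}]
Write $\Sigma=\Sigma(\lambda,\m)$. Since $\rho$ is an orthogonal projection and $S''$ is multiplicity-free, $P''_\m\subset\rho(S_a)$ if and only if $a\in\Sigma$.

Let $a$ be maximal in $\Sigma$, and $h\in P''_\m$. Then $\pi_ah$ is the orthogonal projection of $h$ onto $S_{\ge a}$. Since $h\perp V'S$, it lies in $\Sol_a$. By Proposition \ref{prop:Sol} and Fact \ref{fact:KP}, the non-zero map $\Gamma\pi_a|_{P''_\m}$ defines an element of $H(\lambda,\m)$, namely $D_a$. These maps take values in different $S_a$, so they are linearly independent.

Now suppose that $\m$ is not exceptional, and let $a$ be any level. By Theorem \ref{thm:key}(1) for $I=S_{\ge a}$,
\[
\Sol_a^\m\simeq\bigl(\rho(S_{\ge a})/\rho(S_{>a})\bigr)^\m .
\]
The right-hand side is $P''_\m$ if $a$ is a maximal element of $\Sigma$, and zero otherwise. This proves Theorem \ref{thm:B}. If $G$ is simple, then $\Sigma$ is a non-empty finite set of integers, and Theorem \ref{thm:A} follows.
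\end{proof}

\begin{rem}\label{rem:Laurent}
The meromorphic family of \cite{PZ,N1} has the symbol $h\mapsto\sum_\n\pi_\n h/(\lambda)_\n$. For a maximal $a\in\Sigma$, the symbol $\Gamma\pi_a$ of $D_a$ is one of its Laurent coefficients at $\lambda$. The order of the corresponding pole in each variable is the number of singular boxes in a Young diagram of that level.
\end{rem}

\subsection{Reduction to tube type}\label{sec:red}
We begin the proof of Theorem \ref{thm:key}. It is obvious if $\alpha$ or $\m$ is empty, or if $V'=0$.

In the tensor product case write $V=V_0\oplus V_0$, $R=S(V_0)$ and $I=I_1\otimes I_2$. After a change of sign on the second summand of $V$,
\begin{equation}\label{eqn:tensor}
N\simeq I_1\otimes_RI_2,\qquad S''\simeq R,\qquad\rho(p_1\otimes p_2)=p_1p_2 .
\end{equation}
So the theorem is also obvious if one of the two rectangles is empty. From now on all rectangles are non-empty.

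Choose a tripotent $e\in V''$ whose rank in each simple summand of $V''$ is the number of rows of the corresponding Young diagram of $\m$. A multiple $T_e$ of $[e,\bar e]\in\mathfrak k'$ acts on $V$ with the Peirce eigenvalues $0,1,2$. The eigenspace $V_e$ for the eigenvalue $2$ is a $\tau$-stable triple system of tube type, with unit $e\in V_e''$. It is simple if $V$ is simple, and is a sum of two simple systems exchanged by $\tau$ in the tensor product case.

\begin{lem}\label{lem:red}
If Theorem \ref{thm:key} holds for $V_e$ and $\m$, then it holds for $V$ and $\m$.
\end{lem}

\begin{proof}
The space $S^k(V_e)$ is the eigenspace of $T_e$ in $S^k(V)$ for the eigenvalue $2k$. Extreme weight vectors of the $P_\n$ are products of principal minors \cite{FK}. Hence $P_\n\cap S(V_e)$ is the component of $S(V_e)$ with diagram $\n$, or zero if $\n$ has too many rows. So $I_e:=I\cap S(V_e)$ is the ideal attached to $\alpha$ for $V_e$, or zero. Likewise $P''_\m\cap S(V_e)$ is the component of $S(V''_e)$ with diagram $\m$, and it is non-zero by the choice of $e$.

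A $K'$-map $\varphi:P''_\m\to I\cap V'S$ preserves the degree and commutes with $T_e$. It therefore sends $P''_\m\cap S(V_e)$ into $I_e\cap V'_eS(V_e)$, and hence, by assumption, into $V_e'I_e\subset V'I$. Since $P''_\m$ is irreducible, $\varphi(P''_\m)\subset V'I$. This proves (1).

As $\rho$ commutes with $T_e$, we have $P''_\m\subset\rho(I)$ if and only if $P''_\m\cap S(V_e)\subset\rho(I_e)$. This proves (2); note that \eqref{eqn:cond} fails when $I_e=0$.
\end{proof}

We may thus assume that $V=V_e$ and $V'\ne0$. Then
\begin{equation}\label{eqn:nonzero}
\rho(I)\ne0 .
\end{equation}
Indeed, $I$ contains a power of the Jordan determinant of $V$, and this function on $\mathfrak n_+$ does not vanish at $\bar e$.

The pairs with $G$ simple and $V,V''$ of tube type are listed in \cite[Section 1]{N2}. Together with the tensor products, they fall into three classes:
\begin{enumerate}
\item[(a)] the pairs of Table \ref{table:matrix} below, which include all cases where $V$ or $V_0$ has dimension at most $4$;
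\item[(b)] $(\mathfrak{so}(2,n),\mathfrak{so}(2,n')\oplus\mathfrak{so}(n''))$ with $n=n'+n''$, and the tensor product for $\mathfrak{so}(2,n)$, where $n\ge5$;
\item[(c)] the three pairs \eqref{eqn:E7}.
\end{enumerate}
The reduction ends in class (c) only if it started there with $e$ maximal. For non-exceptional $\m$ this means that we are in the tensor product case with $\m=(k,k,k)$.

\section{Symmetry breaking operators for matrix domains}\label{sec:matrix}

In this section we prove Theorem \ref{thm:key} for class (a). We first show that the normal types form a direct summand of the $S''$-module $N$, and then that this summand is multiplicity-free.

\subsection{Shapes and Casimir operators}
We replace $K_\C$ by a product $\mathbf K$ of general linear groups with the same image in $GL(V)$. A simple summand of $V$ is $\Sym^2A$ or $\bigwedge^2A$ for a factor $GL(A)$, or $A\otimes B\subset\Sym^2(A\oplus B)$ for two factors $GL(A)\times GL(B)$. Let $E$ be the sum of the standard modules of all factors. Then $V\subset E\otimes E$, and the flip $\sigma$ acts on $V$ by a sign $\varepsilon$.

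\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
type&$V$&$V''$\\\hline
(L)&$\Sym^2A$&$\Sym^2A_1\oplus\Sym^2A_2$\quad or\quad $A_1\otimes A_2$\\
(L)&$\bigwedge^2A$&$\bigwedge^2A_1\oplus\bigwedge^2A_2$\quad or\quad $A_1\otimes A_2$\\
(L)&$A\otimes B$&$(A_1\otimes B_1)\oplus(A_2\otimes B_2)$\\\hline
(D)&$A\otimes B$ with $B\simeq A$&$\Sym^2A$\quad or\quad $\bigwedge^2A$\\
(D)&$V_0\oplus V_0$&$V_0$\\\hline
\end{tabular}
\medskip
\caption{Matrix pairs; $V_0$ is $\Sym^2A$, $\bigwedge^2A$ or $A\otimes B$}\label{table:matrix}
\end{table}

The group $\mathbf K'$ which replaces $K'_\C$ is the centralizer in $\mathbf K$ of an involution $\eta$ of $E$. In type (L), $\eta$ is $1$ on $A_1,B_1$ and $-1$ on $A_2,B_2$, so that each $GL(A)$ is cut down to $GL(A_1)\times GL(A_2)$. In type (D), $\eta$ exchanges the standard modules in pairs, and $\mathbf K'$ is diagonal. In both types $V'$ and $V''$ are the two eigenspaces of $\eta\otimes\eta$ in $V$.

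An irreducible polynomial $\mathbf K'$-module is given by a \emph{shape}, that is, by one Young diagram for each factor of $\mathbf K'$. We call the cells of a shape \emph{squares}, to distinguish them from the boxes of a diagram. The content of the square $s=(i,j)$ is $\ct(s)=j-i$.

By the classical decompositions of symmetric algebras, the shape of $P''_\m$ is obtained by replacing each box $(i,j)$ of $\m$ by two squares $s,t$:
\begin{itemize}
\item[-] $s=(i,2j-1)$ and $t=(i,2j)$ for a summand of the form $\Sym^2$;
\item[-] $s=(2i-1,j)$ and $t=(2i,j)$ for a summand of the form $\bigwedge^2$;
\item[-] the square $(i,j)$ in each of the two factors, for a tensor product of two standard modules.
\end{itemize}
We put $\delta=1,-1,0$ in these three cases, so that $\ct(t)=\ct(s)+\delta$, and we identify $\m$ with its shape. The same rule describes $P_\n$ as a $\mathbf K$-module. In particular the space $P:=P_\alpha$ of generators of $I$ has a rectangular highest weight for every factor of $\mathbf K$.

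For a $\mathbf K$-module $M$, let $C$ be the operator $\sum E_{ij}\otimes E_{ji}$ on $M\otimes E$, summed over the matrix units of all factors of $\mathbf K$. Define $Z$ in the same way for $\mathbf K'$. Then
\begin{equation}\label{eqn:CZ}
C=\kappa Z+C^\circ,
\end{equation}
where $\kappa=1$ in type (L), $\kappa=\frac12$ in type (D), $Z$ commutes with $1\otimes\eta$, and $C^\circ$ anticommutes with it. These operators are self-adjoint for the invariant inner products.

On $M\otimes E\otimes E$ we write $C_i,Z_i$ for the operators acting on $M$ and the $i$-th copy of $E$, and $Z_{12}$ for $Z$ acting on the two copies of $E$. The operator $Z_{12}$ acts on a simple summand of $V''$ by $\delta$. If $U$ is an irreducible polynomial $\mathbf K'$-module, then $U\otimes E\otimes E$ is the sum of subspaces $U(s,t)$, obtained by adding a square $s$ with the first copy of $E$ and then a square $t$ with the second. The usual formula for Casimir eigenvalues gives
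\begin{equation}\label{eqn:JM}
Z_1=\ct(s),\qquad Z_2+Z_{12}=\ct(t)\qquad\text{on }U(s,t).
\end{equation}

\subsection{The normal types split off}
Let $[u,u']\in V$ be the orthogonal projection of $u\otimes u'$, and define
\[
\mu:I\otimes E\otimes E\to N,\qquad p\otimes u\otimes u'\mapsto[u,u']\,p\bmod V'I .
\]
This map factors through $N\otimes E\otimes E$, and further through $N\otimes V''$.

\begin{lem}\label{lem:rel}
We have $\mu C_1=\mu C_2$ and $\mu Z_1=\mu Z_2$.
\end{lem}

\begin{proof}
Let $A,B$ be standard modules of factors of $\mathbf K$, possibly equal, with bases $(e_k)$ and $(f_k)$. We may assume $[A,B]\neq0$. For $u\in A$ and $u'\in B$ we claim that
\[
\sum_k[e_k,u']\,(u\otimes e_k^*)p=\sum_k[u,f_k]\,(u'\otimes f_k^*)p\qquad(p\in S).
\]
Both sides are derivations in $p$ which vanish on any other summand of $V$. So it suffices to take $p=[x,y]$ with $x\in A$, $y\in B$. If $A\ne B$, both sides equal $[x,u'][u,y]$. If $A=B$, both equal $[x,u'][u,y]+[y,u'][x,u]$, because $[\cdot,\cdot]$ is symmetric or skew. This proves the claim, and with it the first identity.

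We have $\mu\circ(1\otimes\eta\otimes\eta)=\pm\mu$. Hence the first identity remains true when $C^\circ$ is replaced by $-C^\circ$ in \eqref{eqn:CZ}. Adding the two versions gives the second identity.
\end{proof}

\begin{lem}\label{lem:split}
The sum $N^{\mathrm{nor}}$ of the normal isotypic components of $N$, and the sum of the remaining components, are both $S''$-submodules.
\end{lem}

\begin{proof}
Let $U\subset N$ be irreducible, and suppose that $\mu\ne0$ on $U(s,t)$. Then $s$ and $t$ belong to the factors of $\mathbf K'$ attached to one simple summand of $V''$, one to each factor if $\delta=0$. On the corresponding part of $N\otimes E\otimes E$ we have $\mu Z_{12}=\delta\mu$. Lemma \ref{lem:rel} and \eqref{eqn:JM} now give
\[
\ct(t)=\ct(s)+\delta .
\]
The contents of two squares which can be added to the same Young diagram differ by at least $2$, and the same holds for removable squares. So for $\delta=1$ the square $t$ lies immediately to the right of $s$, and the parity of every row is unchanged. For $\delta=-1$ the same holds for columns. For $\delta=0$ the two Young diagrams are equal after the addition if and only if they were equal before. In all cases the new shape is normal if and only if $U$ is normal.
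\end{proof}

\subsection{Modules with normal types only}
Let $M$ be a $\mathbf K'$-equivariant $S''$-module all of whose types are normal. If $U\subset M$ is zero or irreducible of type $\nu$, put $U[\beta]:=(V''U)^{\nu+\beta}$. This is again zero or irreducible, and $V''U=\sum_\beta U[\beta]$, by Pieri's rule.

\begin{lem}\label{lem:path}
For $\m\supset\nu$, the module $U[\m]:=U[\beta_1]\cdots[\beta_k]$ does not depend on the order in which the boxes $\beta_1,\dots,\beta_k$ of $\m\setminus\nu$ are added. Consequently $(S''U)^\m=U[\m]$.
\end{lem}

\begin{proof}
Any two admissible orders are related by exchanges of consecutive incomparable boxes. So it suffices to show $U[\beta][\gamma]=U[\gamma][\beta]$ when both boxes can be added to $\nu$. If they belong to different summands of $V''$, this holds because multiplication is commutative and the two summands involve different factors of $\mathbf K'$.

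Suppose that they belong to the same summand $V''_0$, and that $\gamma$ lies strictly above and to the right of $\beta$. Let $\Omega=Z_1+Z_2$ be the split Casimir operator of $\mathbf K'$ on $U\otimes V''_0$. By \eqref{eqn:JM}, it acts on the component obtained by adding the box $(i,j)$ as the scalar
\[
\omega(i,j)=2\ct(s)=x(j-1)-y(i-1),
\]
where $(x,y)=(4,2),(2,4),(2,2)$ for $\delta=1,-1,0$. In particular its eigenvalues on $S^2(V''_0)\subset V_0''\otimes V_0''$ lie in $\{x,-y\}$.

Let $\Pi_1$ and $\Pi_2$ be the copies of $\nu+\beta+\gamma$ in $U\otimes V''_0\otimes V''_0$ which pass through $\nu+\beta$ and $\nu+\gamma$. Put $\Pi_0=(\Pi_1\oplus\Pi_2)\cap(U\otimes S^2(V_0''))$. If the tensor factors are numbered $0,1,2$, then $\Omega_{01}=\omega(\beta)$ and $\Omega_{02}+\Omega_{12}=\omega(\gamma)$ on $\Pi_1$. If $\Pi_1$ consisted of symmetric tensors, we would have $\Omega_{02}=\omega(\beta)$ on it, and hence $\Omega_{12}=\omega(\gamma)-\omega(\beta)\ge x+y$. This is impossible. So $\Pi_0$ is zero or irreducible.

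Let $f:U\otimes V''_0\otimes V''_0\to M^{\nu+\beta+\gamma}$ be multiplication followed by projection. It vanishes on the orthogonal complement of $\Pi_1\oplus\Pi_2$, because $M$ has only normal types. It also vanishes on skew tensors. Thus $f$ factors through the orthogonal projection onto $\Pi_0$.

For $M=S''$ the map $f$ is non-zero on both $\Pi_1$ and $\Pi_2$, by Fact \ref{fact:Pieri}. So both project onto $\Pi_0$. This property does not depend on $M$, and therefore $f(\Pi_1)=f(\Pi_0)=f(\Pi_2)$ for every $M$.
\end{proof}

\subsection{Relations between the generators}
We now use Fact \ref{fact:rect} of the Appendix. The $\mathbf K'$-module $P$ is multiplicity-free. There are a fixed set of squares, the \emph{core}, and an involution $s\mapsto s^*$ on a further set of \emph{movable} squares, such that the shapes in $P$ are those consisting of the core and one square from each pair $\{s,s^*\}$.

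The involution is a half turn, and it maps a box of movable squares to a box. Indeed, for $\delta=0$ it acts in the same way on the two factors, and for $\delta=1$ (or $-1$) the number of columns (or rows) which it reverses is even.

Let $\Lambda$ be the set of normal types in $P$, and let $U_\nu\subset P\subset N$ be the submodule of type $\nu\in\Lambda$. We call $\nu,\nu'\in\Lambda$ \emph{neighbors} if $\nu'=\nu+\beta-\beta^*$ for a box $\beta$.

\begin{lem}\label{lem:conn}
Any $\nu,\nu'\in\Lambda$ are joined by a chain of neighbors contained in $\nu\cup\nu'$.
\end{lem}

\begin{proof}
The involution is an order-reversing bijection from $\nu'\setminus\nu$ to $\nu\setminus\nu'$. If $\beta$ is a minimal box of the former set, then $\beta^*$ is a maximal box of the latter, and hence of $\nu+\beta$. So $\nu+\beta-\beta^*$ is a diagram. It belongs to $\Lambda$ and is closer to $\nu'$. We conclude by induction.
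\end{proof}

\begin{lem}\label{lem:mirror}
If $\nu$ and $\nu'$ are neighbors and $\n=\nu\cup\nu'$, then $U_\nu[\n]=U_{\nu'}[\n]$ in $N^{\mathrm{nor}}$.
\end{lem}

\begin{proof}
Write $\n=\nu+\beta=\nu'+\beta^*$. By symmetry it suffices to show that a $\mathbf K'$-map $T:N\to P''_\n$ which vanishes on $U_{\nu'}[\n]$ also vanishes on $U_\nu[\n]$. Suppose that it does not, and let
\[
w:P''_\n\to P\otimes V''\subset P\otimes E\otimes E
\]
be the adjoint of $T\mu|_{P\otimes E\otimes E}$. The only elements of $\Lambda$ contained in $\n$ are $\nu$ and $\nu'$. So, by Lemma \ref{lem:split}, $w$ is a non-zero map into $U_\nu\otimes V''$. Lemma \ref{lem:rel} gives $C_1w=C_2w$. Since $C_2=\sigma C_1\sigma$ and $\sigma w=\varepsilon w$, this says
\begin{equation}\label{eqn:sym}
\sigma C_1w=\varepsilon C_1w .
\end{equation}

Let $s,t$ be the squares of $\beta$. Then $s^*$ and $t$ are distinct removable squares of the shape $\n$. By Fact \ref{fact:rect}, the shape $\nu+s-s^*$ occurs in $P$; let $U^*$ be the corresponding submodule. Let $z$ be the component of $C_1w$ in $U^*\otimes E\otimes E$.

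The map $w$ has a non-zero component in $U_\nu(s,t)$. If $\delta\neq0$ it has no other component. If $\delta=0$ it has one more, in $U_\nu(t,s)$. The latter does not contribute to $z$, because $C_1$ preserves the type of the first two tensor factors and $\nu+t$ does not contain the shape of $U^*$. By Lemma \ref{lem:off} we conclude that $z$ is non-zero, with values in $U^*(s^*,t)$.

By \eqref{eqn:sym} we have $\sigma z=\varepsilon z$. Hence $s^*$ and $t$ belong to the same factor of $\mathbf K'$, and $Z_2z=\sigma Z_1\sigma z=\ct(s^*)z$. Now \eqref{eqn:JM} gives
\[
Z_{12}z=(\ct(t)-\ct(s^*))z .
\]
The eigenvalues of $Z_{12}$ on a product of two standard modules of the same factor are $\pm1$. But the contents of distinct removable squares differ by at least $2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key} for class \textup{(a)}]
(1) The $S''$-module $N$ is generated by $P$. By Lemmas \ref{lem:split} and \ref{lem:path},
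\[
N^\m=\sum_{\nu\in\Lambda,\ \nu\subset\m}U_\nu[\m].
\]
By Lemmas \ref{lem:path}, \ref{lem:conn} and \ref{lem:mirror}, all the terms of this sum coincide. So $N^\m$ is zero or irreducible.

For any diagram $\n\supset\nu$, Fact \ref{fact:Pieri} shows that $\rho(U_\nu[\n])\ne0$ if and only if $\rho(U_\nu)\ne0$. By Lemmas \ref{lem:conn} and \ref{lem:mirror}, $\rho$ is therefore non-zero on all the $U_\nu$ or on none of them. The second alternative contradicts \eqref{eqn:nonzero}. Hence $\rho$ maps $N^\m$ isomorphically onto $P''_\m$ if $\m$ contains an element of $\Lambda$, and $N^\m=0$ otherwise.

(2) In the tensor product case, $\Lambda$ consists of the diagrams formed by the union of the two rectangles and one box from each pair
\[
(i,j),\quad(a_1+a_2+1-i,\ b_1+b_2+1-j),
\]
where $i\le\min(a_1,a_2)$ and $\max(b_1,b_2)<j\le b_1+b_2$. A diagram $\m$ contains such a diagram if and only if it contains both rectangles and at least one box of each pair. For sufficiency, choose the first box of a pair whenever it lies in $\m$. This condition is \eqref{eqn:cond}.
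\end{proof}

\section{Symmetry breaking operators for $SO(2,n)$ and $E_{7(-25)}$}\label{sec:Lie}

In this section we complete the proof of Theorem \ref{thm:key}. We write $\mathcal H^k$ for the harmonic tensors of degree $k$. For $\mathfrak{so}(2,n)$ we have $P_{(i,j)}=Q^j\mathcal H^{i-j}(\C^n)$, where $Q$ is the invariant quadric. Thus $I_{(b,b)}=(Q^b)$. The quotient by $I_{(b)}$ is the irreducible quotient of the generalized Verma module with $\lambda=1-b$, namely the finite-dimensional $\mathfrak{so}(n+2,\C)$-module $\mathcal H^{b-1}(\C^{n+2})$.

\subsection{The restriction $SO(2,n)\downarrow SO(2,n')\times SO(n'')$}
If $I=(Q^b)$, then $I\cap V'S=V'I$, because $V'S$ is a prime ideal which does not contain $Q$.

Let $I=I_{(b)}$. Then $(I\cap V'S)/V'I\simeq\Tor_1^{S(V')}(S/I,\C)$. As a $\mathfrak g'$-module,
\[
S/I\simeq\bigoplus_{b-1-k-l\in2\N}\mathcal H^k(\C^{n'+2})\otimes\mathcal H^l(\C^{n''}),
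\]
and the summand with indices $k,l$ begins in degree $b-1-k$. The $S(V')$-module $\mathcal H^k(\C^{n'+2})$ is cyclic. Its annihilator is generated by $\mathcal H^{k+1}(V')$ if $n'\ge2$, and by $v^{2k+1}$ if $V'=\C v$.

If $n'\ge2$, it follows that $\Tor_1$ has no $SO(n')$-invariants, whereas $SO(n')$ acts trivially on $S''$. If $n'=1$, then $n''\ge4$, and $\Tor_1$ consists of copies of $\mathcal H^l(\C^{n''})$ in degrees $b+k\equiv l+1\pmod2$. But $S''$ contains this module only in degrees congruent to $l$. In both cases $\Tor_1$ has no normal type, which proves Theorem \ref{thm:key} for these pairs.

\subsection{The tensor product for $SO(2,n)$}
We use \eqref{eqn:tensor}. If $I_1=(Q^{b_1})$, then $I_1$ is free, so $\rho$ is injective with image $Q^{b_1}I_2$. This ideal contains $P''_\m$ if and only if $m_2\ge b_1$ and $m_{a_2}\ge b_1+b_2$, which is \eqref{eqn:cond}. The case $I_2=(Q^{b_2})$ is symmetric.

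Suppose that $a_1=a_2=1$, and put $F_j=R/I_j$. By the Koszul resolution of the diagonal,
\[
\ker\rho\simeq\Tor_2^R(F_1,F_2)\simeq H_2(V_0,F_1\otimes F_2).
\]
The irreducible constituents of the $\mathfrak{so}(n+2,\C)$-module $F_1\otimes F_2$ have highest weights of the form $(k,l,0,\dots,0)$. Since $n\geq5$, Kostant's theorem \cite{Ko} says that the second $V_0$-homology of such a constituent is the irreducible $\mathfrak{so}(n,\C)$-module with highest weight $(k+1,l+1,0,\dots,0)$. This module does not occur in $R$, and (1) follows.

In the expansion of the product of Gegenbauer polynomials $C_{b_1}^{n/2-1}C_{b_2}^{n/2-1}$, the coefficient of $C^{n/2-1}_{b_1+b_2-2j}$ is positive for $0\le j\le\min(b_1,b_2)$ \cite[Section 6.8]{AAR}. No other harmonic type occurs in $\mathcal H^{b_1}\otimes\mathcal H^{b_2}$. Hence $I_1I_2$ is generated by the types $(b_1+b_2-j,j)$ with these $j$. It contains $P''_\m$ if and only if $m_1\ge\max(b_1,b_2)$ and $m_1+m_2\ge b_1+b_2$. This proves (2).

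\subsection{The tensor product for $E_{7(-25)}$ with a line bundle as target}
Let $\m=(k,k,k)$, so that $P''_\m=\C\det^k$. Let $\alpha_1$ be the first rectangle. By \eqref{eqn:tensor}, $N$ is a quotient of $P_{\alpha_1}\otimes I_2$.

The character $\det^k$ occurs in $P_{\alpha_1}\otimes P_\n$ if and only if $P_\n\simeq P_{\alpha_1}^\vee\otimes\det^k$, and then it occurs once. This means that $k\ge b_1$, and that $\n$ has $3-a_1$ rows of length $k$ and $a_1$ rows of length $k-b_1$. So $N^\m=0$ unless $k\geq b_1$ and this $P_\n$ lies in $I_2$. In that case $\dim N^\m\le1$. Moreover $\det^k\in I_1=P_{\alpha_1}R$, so that $\det^k\in P_{\alpha_1}P_\n\subset\rho(I)$. This proves (1).

The condition just found says that $k\ge\max(b_1,b_2)$, and that $k\ge b_1+b_2$ if $a_1+a_2>3$. This is \eqref{eqn:cond}. The proof of Theorem \ref{thm:key} is now complete. \qed

\section{Higher multiplicities for tensor products}\label{sec:mult}

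In this section we count the operators of Theorem \ref{thm:B} in the tensor product case.

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) By Theorem \ref{thm:key}(2), a level $a=(a_1,a_2)$ satisfies \eqref{eqn:cond} if and only if $P''_\m\subset\rho(S_{\ge a})$. This holds if and only if $a\le a'$ for some $a'\in\Sigma(\lambda,\m)$. So the set in the statement and $\Sigma(\lambda,\m)$ have the same maximal elements, and Theorem \ref{thm:B} applies.

(2) Distinct maximal elements have distinct first coordinates. So their number is at most $\#A(\lambda_1)\le r+1$. If $d$ is odd, the non-zero elements of $A(\lambda_1)$ all have the same parity, and $\#A(\lambda_1)\le\lceil r/2\rceil+1$.

To attain these bounds, let $\lambda_1=\lambda_2=d/2$ if $d$ is odd and $r$ is even, and $\lambda_1=\lambda_2=0$ otherwise. The non-zero elements of $A(\lambda_1)$ are then $1,\dots,r$ if $d$ is even, and those among them which are congruent to $r$ modulo $2$ if $d$ is odd. Take $\m=(k,\dots,k)$ with $k=b(\lambda_1,r)$.

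We have $k\ge b_1,b_2$, so \eqref{eqn:cond} holds whenever $a_1+a_2\le r$. If $a_1+a_2>r$, the condition for $i=1$ reads $k\ge b_1+b_2$. It fails, because
\[
b_1+b_2-k=1-\lambda_1+\tfrac d2(a_1+a_2-r-1)\ge1 ;
\]
here we use that $a_1+a_2\ge r+2$ when $\lambda_1=d/2$. Thus \eqref{eqn:cond} is equivalent to $a_1+a_2\le r$.

If $d$ is even, the maximal elements are the $r+1$ pairs $(a,r-a)$. If $d$ is odd and $r$ is even, they are the $r/2+1$ such pairs with $a$ even. If $d$ and $r$ are odd, they are $(r,0)$, $(0,r)$ and the $(r-1)/2$ pairs of odd numbers with sum $r-1$.
\end{proof}

\begin{example}
Let $r=1$ and $\m=(k)$. There are two maximal elements exactly when
\[
\lambda_1,\lambda_2\in-\N,\qquad1-\min(\lambda_1,\lambda_2)\le k\le1-\lambda_1-\lambda_2 .
\]
For $SL(2,\R)$ this is the condition of \cite[Theorem C]{KP2}, with target weight $\lambda_1+\lambda_2+2k$. The operators $D_{(1,0)}$ and $D_{(0,1)}$ are obtained from \eqref{eqn:RC} by keeping the terms with $(\lambda_1)_{k-j}=0$, respectively $(\lambda_2)_j=0$, and deleting the vanishing factor from each denominator.
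\end{example}

\begin{example}
Let $G_0=SU(r,r)$, $\lambda_1=\lambda_2=0$ and $\m=(r,\dots,r)$. The target is the canonical bundle. So the invariant bidifferential operators which send two functions to a form of top degree make up a space of dimension exactly $r+1$. For $E_{7(-25)}$ the corresponding diagram is $(9,9,9)$, and the dimension is $4$.
\end{example}

\section{Appendix: rectangular representations of general linear groups}

We keep the notation of Section \ref{sec:matrix}. Let $F(p,q)$ be the irreducible $GL(A)$-module whose Young diagram is a rectangle with $p$ rows and $q$ columns. The following are classical cases of the Littlewood--Richardson rule; see \cite{Ok}. Shapes with more rows than the dimension permits are to be omitted.

\begin{fact}\label{fact:rect}
The two modules below are multiplicity-free. Their shapes are exactly those which consist of the core and one square from each pair $\{s,s^*\}$ of movable squares.
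\begin{enumerate}
\item[(L)] The restriction of $F(p,q)$ to $GL(A_1)\times GL(A_2)$. The core is empty. The movable squares form one copy of the rectangle for each factor, and $(i,j)^*$ is the square $(p+1-i,q+1-j)$ of the other copy.
\item[(D)] The $GL(A)$-module $F(p,q)\otimes F(p',q')$. The core is the union of the two rectangles. The movable squares are the $(i,j)$ with $i\le\min(p,p')$ and $\max(q,q')<j\le q+q'$, together with their images under
\[
(i,j)^*=(p+p'+1-i,\ q+q'+1-j).
\]
\end{enumerate}
\end{fact}

The $\mathbf K'$-module $P$ is an outer tensor product of such modules. In type (D), the next lemma amounts to the non-vanishing of an off-diagonal entry in Daugherty's seminormal representations of the degenerate two-boundary Hecke algebra \cite{Da}. That work suggested the use of the pairs $\{s,s^*\}$ in Section \ref{sec:matrix}.

\begin{lem}\label{lem:off}
Let $U,U^*\subset P$ be irreducible $\mathbf K'$-modules of shapes $\xi-s$ and $\xi-s^*$. Then the component of $C$ from the $\xi$-isotypic part of $U\otimes E$ to that of $U^*\otimes E$ is injective.
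\end{lem}

\begin{proof}
The shape $\xi$ contains both $s$ and $s^*$. So $U$ and $U^*$ are the only constituents of $P$ which contribute to the $\xi$-isotypic part of $P\otimes E$. The operator $C$ preserves $P\otimes A$ for each standard module $A$ of $\mathbf K$, and the $\xi$-isotypic part $\Pi$ of $U\otimes A$ is zero or irreducible. It therefore suffices to show that $C$ does not preserve a non-zero $\Pi$.

Suppose that it does. The eigenvalues of $C$ on $F(p,q)\otimes A$ are contents of squares which can be added to the rectangle. So $C$ acts on $\Pi$ by $q$ or by $-p$.

In type (L) we may assume $\Pi\subset P\otimes A_1$. Since $C^\circ$ maps $P\otimes A_1$ to $P\otimes A_2$, we get $C=Z=\ct(s)$ on $\Pi$. But $-p<\ct(s)<q$, a contradiction.

In type (D), $Z$ is the sum of $C$ and the analogous operator for $F(p',q')\otimes A$. The latter then also preserves $\Pi$, and hence
\[
\ct(s)\in\{q+q',\ q-p',\ q'-p,\ -p-p'\}.
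\]
On the other hand, the content of a movable square lies strictly between $\max(q,q')-\min(p,p')$ and $q+q'$, or strictly between $-p-p'$ and $\min(q,q')-\max(p,p')$. Neither interval contains any of the four values, and the lemma is proved.
\end{proof}

\end{document}
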